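# The second correction to scaling at the disordered Fermi-liquid fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading correction to scaling in a three-dimensional disordered Fermi liquid produces a square-root singularity in the density of states. We determine the next singularity. It is a cusp proportional to $|E|$, and its amplitude is fixed by the dc conductivity and by thermodynamic coefficients. We show that a two-loop calculation gives this amplitude to all orders in the disorder, and we evaluate it in closed form for arbitrary singlet and triplet interactions. For Coulomb interactions with only the singlet mode soft, the even part of the density of states is $N(0)[1+x+Rx^2+\dots]$, with $x\propto|E|^{1/2}$ and the universal number $R=\frac{\pi}{8}\big[2\sqrt2-1-4\ln\frac{1+\sqrt2}{2}\big]\approx0.4224$.

## 1 Introduction

Diffusion makes the observables of a disordered metal nonanalytic at low energies. A familiar example is the $|E|^{1/2}$ anomaly in the bulk density of states, found by Altshuler and Aronov at first order in the inverse conductance [1]. Belitz and Kirkpatrick [2,3] identified such effects as corrections to scaling at a stable fixed point (FP) of Finkel'stein's sigma model [4,5]. Their argument shows that the exponent $(d-2)/2$ is exact throughout the metallic phase. It does not determine amplitudes or subleading singularities.

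Several results go beyond the leading diffusive term:

- Exponentiating the one-loop correction [4,6] sums the phase fluctuations that dominate in low dimensions. In $d=3$ it omits other terms of the same order.
- Two-loop calculations in the interacting model give renormalization group (RG) functions near $d=2$ [7,8]. The free energy of Ref. [8] is the closest precursor of our Sec. 3.
- Ostrovsky, Nakayama, Muttalib and Wölfle [9] found that a two-loop logarithm in $d=3$ yields a term $|\omega|$ in the conductivity of *noninteracting* electrons with unitary symmetry. This is the closest precursor of our result, and the mechanism is the same.
- A term $|E|$ in the density of states is known in the ballistic regime $|E|\tau\gg1$ [10]. It arises from single-impurity scattering and does not extend to $E\to0$.

To our knowledge, the second term in the low-energy density of states of the interacting three-dimensional metal has not been determined.

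In this paper we determine it, with no expansion in the interaction strengths. Section 2 shows that only two-loop graphs of the sigma model can contribute. Section 3 constructs them, and Sec. 4 evaluates them. The result is given in Eqs. (22) and (23). As in Refs. [2,3], "exact" means valid to all orders of perturbation theory in the local effective field theory.

## 2 Effective field theory

### 2.1 Nonlinear sigma model

We consider an isotropic, inversion-symmetric metal at zero temperature, with $n$ degenerate flavors. Spin-rotation invariant electrons have $n=2$. If magnetic impurities or spin-orbit scattering leave only the singlet mode soft, then $n=1$.

We decouple the interaction by a field $\phi=\sum_a\phi^aT^a$. The $T^a$ generate $U(n)$, with ${\rm tr}\,T^aT^b=\delta^{ab}$. Finkel'stein's model then has the weight $e^{-S}$, where

$$
S=\frac1{4t}\int d{\bf x}\,{\rm Tr}\big[(\nabla Q)^2-4(\hat\epsilon+\phi)Q\big]+\frac1{t\Delta}\int d{\bf x}\sum_{a,\omega}\frac{|\phi^a_\omega|^2}{\gamma_a}. \tag{1}
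$$

Here $Q^2=1$, $\hat\epsilon$ is the matrix of fermionic Matsubara frequencies, and $\Delta=2\pi T$. The field $\phi_{\epsilon\epsilon'}=\phi_{\epsilon-\epsilon'}$ is diagonal in the replica indices, which we suppress. We have absorbed the diffusion coefficient $D$ into the unit of length, so $t=1/(\pi\nu D^{d/2})$, with $\nu$ the quasiparticle density of states per flavor.

The amplitude $\gamma_a$ equals $\gamma_s$ for the singlet and $\gamma_t$ for the other $c=n^2-1$ generators. For $j=s,t$ we define

$$
\alpha_j=\sqrt{1-\gamma_j},\qquad r_j=\frac{1-\alpha_j}{1+\alpha_j},\qquad \overline X=w_sX_s+w_tX_t,\qquad w_s=\frac1n,\quad w_t=\frac cn. \tag{2}
$$

We set the Cooper-channel amplitude to zero. It is absent if time reversal is broken, and otherwise zero is its FP value (see Sec. 5). We first omit Cooperons as well, and show in Sec. 4.1 that they do not change the result.

### 2.2 Power counting at the fixed point

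We use dimensional regularization and Weinberg's counting [11]. Give a gradient the weight 1, and give a frequency, $T$, or $\phi$ the weight 2. The terms of weight 2 are those of the sigma model, Eq. (1) [2,4]. The full effective action also contains all other local terms allowed by symmetry. Gradients occur in pairs, so these terms have weight at least 4. They describe, for example, particle-hole asymmetry, three-body interactions, and the finite screening length.

Consider a vacuum graph with $L$ loops, $I$ propagators, and $V$ vertices of weights $k_v$. Since $L=I-V+1$, its degree in momentum is

$$
dL-2I+\sum_vk_v=2+(d-2)L+\sum_v(k_v-2).
$$

One derivative with respect to $\hat\epsilon$ gives $\rho(\epsilon)=\langle Q_{\epsilon\epsilon}\rangle$, where we take $\epsilon>0$. Up to logarithms, the graph therefore contributes

$$
\delta\rho\propto\epsilon^{[(d-2)L+\sum_v(k_v-2)]/2}. \tag{3}
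$$

The same counting applies to response functions. It has two consequences.

First, for $d>2$ all corrections vanish in the low-energy limit. The parameters in Eq. (1) are thus the fully renormalized, measurable ones:

- The specific heat is $\pi^2n\nu T/3$ [5].
- The dc conductivity is $ne^2\nu D$.
- The Wilson ratio is $\alpha_t^2$.
- For short-ranged interactions $\alpha_s^2$ is the thermodynamic density of states divided by $n\nu$. For Coulomb interactions $\alpha_s=0$.

Second, in $d=3$ only two kinds of terms are of order $\epsilon$. The first are two-loop graphs of Eq. (1). The second are tree graphs, containing either one vertex of weight 4 or the first correction to the operator $Q$ that represents the Green function. Tree graphs are polynomials in $\epsilon$. Hence

$$
\rho(\epsilon)=1+C_1\epsilon^{1/2}-C_2\,\epsilon\ln\epsilon+C_3\,\epsilon+\dots, \tag{4}
$$

where only $C_3$ depends on parameters not contained in Eq. (1).

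The density of states is $N(E)=N(0)\,{\rm Re}\,\rho(-iE+0)$. The term $C_3$ gives a contribution odd in $E$, even if $C_3$ is complex. The logarithm gives $\pi C_2|E|/2$. The cusp is therefore determined exactly by the residue of the two-loop pole at $d=3$.

## 3 Loop expansion

### 3.1 Gaussian theory

We replace $\hat\epsilon$ by ${\rm sgn}(\epsilon)\,h(|\epsilon|)$, with an arbitrary function $h$. Let $F[h]$ be $-\ln Z$ per volume and replica. For $T\to0$,

$$
\rho(\epsilon)=-\frac{t\Delta}{2n}\,\frac{\delta F}{\delta h(\epsilon)}\bigg|_{h(y)=y}. \tag{5}
$$

Thus only vacuum graphs are needed. We parametrize

$$
Q=\begin{pmatrix}\sqrt{1-X}&q\\ q^\dagger&-\sqrt{1-Y}\end{pmatrix},\qquad X=qq^\dagger,\quad Y=q^\dagger q .
$$

The element of $q$ with frequencies $z>0$ and $-y<0$ has the diffusion propagator

$$
\mathcal D(p;z,y)=\frac1{p^2+h(z)+h(y)} .
$$

The shift $q=\xi+2\mathcal D\phi$ diagonalizes the Gaussian action and gives

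$$
\langle\xi\xi^\dagger\rangle=2t\mathcal D,\qquad \langle|\phi^a_\omega|^2\rangle=\frac{t\Delta}2U_a,\qquad \frac1{U_a}=\frac1{\gamma_a}-\int_0^{|\omega|}dy\,\mathcal D(p;|\omega|-y,y). \tag{6}
$$

At $h(y)=y$ and $\omega>0$ we have $\mathcal D=1/(p^2+\omega)$. With $P=1/(p^2+\alpha^2\omega)$, each channel satisfies

$$
U=\gamma+\gamma^2\omega P,\quad U\mathcal D=\gamma P,\quad \gamma\omega P\mathcal D=P-\mathcal D,\quad \frac{\delta U}{\delta h(\epsilon)}=-2\theta(\omega-\epsilon)U^2\mathcal D^2. \tag{7}
$$

The one-loop term in $F$ is $\Delta^{-1}\sum_a\int_0^\infty d\omega\int_p\ln U_a^{-1}$, where $\int_p=\int d^dp/(2\pi)^d$. In $d=3$ it yields the result of Ref. [1],

$$
\rho^{(1)}=-t\int_\epsilon^\infty d\omega\int_p\overline U\mathcal D^2=\frac{t\,a}{2\pi}\sqrt\epsilon,\qquad a=\overline{1-\alpha}. \tag{8}
$$

### 3.2 Two-loop free energy

The required vertices are

$$
S_3=\frac1{2t}\int d{\bf x}\,{\rm Tr}(\phi X-\phi Y),\qquad S_4=\frac1{16t}\int d{\bf x}\,{\rm Tr}\big[(\nabla X)^2+(\nabla Y)^2+2h(X^2+Y^2)\big].
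$$

We write $F^{(2)}=\langle S_4\rangle-\frac12\langle S_3^2\rangle=(nt/2\Delta)\,\Phi$, so that

$$
\rho^{(2)}=-\frac{t^2}4\,\frac{\delta\Phi}{\delta h(\epsilon)}. \tag{9}
$$

In the replica limit, any contraction vanishes if it leaves an index loop untouched by $\phi$. Tadpoles vanish by ${\rm Tr}X={\rm Tr}Y$ and flavor symmetry. Four contributions remain.

To write them, we introduce three lines $i=1,2,3$ with $\omega_3=\omega_1+\omega_2$ and ${\bf p}_3={\bf p}_1+{\bf p}_2$. We abbreviate

$$
\mathcal D_i(y)=\mathcal D(p_i;\omega_i-y,y),\qquad \overline U_i=\overline U(p_i,\omega_i),\qquad U_i=U_t(p_i,\omega_i).
$$

An omitted argument of $\mathcal D_i$ means $y$.

*(i) The quartic vertex.* Every $q$ must be replaced by $2\mathcal D\phi$. Each contraction of neighboring fields gives $2t\Delta\,\overline U\mathcal D^2$. The two pairings carry the vertex factors $2h(y)$ and, after an angular average, $p_1^2+p_2^2+h(\omega_1-y)+h(\omega_2-y)$. These add up to $\mathcal D_1^{-1}+\mathcal D_2^{-1}$, which gives the first term of Eq. (12) below.

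*(ii) The vertex $\phi\xi\xi^\dagger$.* Only the cross term between $\phi X$ and $\phi Y$ survives. It forces $\phi$ to be a static singlet, and gives

$$
\Phi_0=\gamma_s\int_0^\infty dz\,dy\,\Big[\int_p\mathcal D(p;z,y)\Big]^2 .
$$

*(iii) The vertex $\phi\phi\xi$.* This vertex is $(2t)^{-1}{\rm Tr}(\xi^\dagger J+{\rm h.c.})$. Here $J=2\sum_\omega\int_p g\,\phi_{\omega'}(p')\phi_\omega(p)$, with $\omega+\omega'=z+y$ and

$$
g=\theta(\omega-y)\,\mathcal D(p;\omega-y,y)-\theta(y-\omega)\,\mathcal D(p';z,y-\omega).
$$

Let a prime denote the interchange $(\omega,p)\leftrightarrow(\omega',p')$. The uncrossed contraction has the flavor factor $n\overline U\,\overline U'$, and the crossed one has $n(\overline U\,\overline U'-cU_tU_t')$. After symmetrization, the contribution to $\Phi$ is

$$
-\int_0^\infty dz\,dy\int_{-\infty}^\infty d\omega\int_{p,p'}\mathcal D(p+p';z,y)\Big[\tfrac12\overline U\,\overline U'(g+g')^2-c\,U_tU_t'\,gg'\Big]. \tag{10}
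$$

At $h(y)=y$, the sum $g+g'$ vanishes unless $y$ or $z$ is smaller than both $\omega$ and $\omega'$. Only these two equivalent regions contribute to the first variation of the square, and they give the second term of Eq. (12).

The product $gg'$ gives Eq. (13). Its first two terms come from $\omega,\omega'>0$, and its last two from $\omega\omega'<0$.

*(iv) The vertex $\phi\phi\phi$.* This vertex equals

$$
\frac1{t\Delta}\sum_{\omega_1,\omega_2>0}\Gamma\;{\rm tr}\big([\phi_{\omega_1},\phi_{\omega_2}]\phi_{-\omega_3}\big)+{\rm c.c.},\qquad \Gamma=\int_0^{\omega_2}dy\,\mathcal D_3\mathcal D_2-\int_0^{\omega_1}dy\,\mathcal D_3\mathcal D_1 .
$$

There are two contractions, and $\sum_{abe}|{\rm tr}([T^a,T^b]T^e)|^2=2nc$. This gives the last term of Eq. (11).

Collecting the four contributions, we obtain, to first order in $h(y)-y$,

$$
\Phi=\Phi_0+2\int_{\omega_1>\omega_2>0}d\omega_1d\omega_2\int_{p_1,p_2}\big[\Phi_A+c\,\Phi_B-c\,U_1U_2U_3\Gamma^2\big], \tag{11}
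$$

$$
\Phi_A=\overline U_1\overline U_2\int_0^{\omega_2}dy\,\big[\mathcal D_1\mathcal D_2(\mathcal D_1+\mathcal D_2)-\mathcal D_3(\mathcal D_1+\mathcal D_2)^2\big], \tag{12}
$$

$$
\begin{aligned}
\Phi_B={}&2U_1U_2\int_0^{\omega_2}dy\,\mathcal D_1\mathcal D_2\mathcal D_3-U_1U_2\int_{\omega_2}^{\omega_1}dy\,\mathcal D_3\,\mathcal D_1\,\mathcal D_1(y-\omega_2)\\
&-U_2U_3\int_0^{\omega_1}dy\,\mathcal D_1\,\mathcal D_3\,\mathcal D_3(y+\omega_2)-U_1U_3\int_0^{\omega_2}dy\,\mathcal D_2\,\mathcal D_3\,\mathcal D_3(y+\omega_1).
\end{aligned} \tag{13}
$$

## 4 The density of states in three dimensions

### 4.1 Origin of the pole

Let $\theta_\ell=\theta(\ell-\epsilon)$. At $h(y)=y$ the propagators do not depend on $y$. Varying one factor $\mathcal D_i$ under an integral over $y_1<y<y_2$ therefore gives

$$
-\mathcal D_i^2\,\big[\theta_{y_2}-\theta_{y_1}+\theta_{\omega_i-y_1}-\theta_{\omega_i-y_2}\big]. \tag{14}
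$$

Together with Eq. (7), this shows that

$$
\frac{\delta(\Phi-\Phi_0)}{\delta h(\epsilon)}=\sum_\ell\int_{\omega_1>\omega_2>0}d\omega_1d\omega_2\,f_\ell(\omega_1,\omega_2)\,\theta_\ell,\qquad \ell\in\{\omega_1,\ \omega_3,\ \omega_2,\ \omega_1-\omega_2\}.
$$

We label the last two terms by the subscripts $2$ and $-$.

Each $f_\ell$ is homogeneous of degree $d-4$, and it has no pole at $d=3$. Indeed, by Eq. (7) it is a sum of scalar two-loop integrals multiplied by polynomials in the frequencies. Its degree requires each integral to have at least four propagators, so there is no overall divergence. One-loop subintegrals have no poles in odd dimensions.

Setting $\omega_2=u\omega_1$ and integrating over $\omega_1$ gives

$$
-\frac{\epsilon^{d-2}}{d-2}\sum_\ell\int_0^1du\,f_\ell(1,u)\,\ell(u)^{2-d},\qquad \ell(u)=1,\ 1+u,\ u,\ 1-u. \tag{15}
$$

A pole can arise only at an endpoint.

At $u=1$ all $f_\ell$ are smooth. Only $\ell=1-u$ produces a pole, namely $f_-(1,1)/(3-d)$.

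At $u=0$ we expand by regions [12]. The region $p_2\sim1$ gives a Taylor series in $u$, and the region $p_2\sim\sqrt u$ gives $u^{d/2-3}$ times a Taylor series. The latter powers are half-integers in $d=3$ and produce no pole. The only pole is $f_2^{(0)}/(3-d)$, where $f_2^{(0)}$ is obtained by setting $\omega_1=1$, $\omega_2=0$ under the momentum integrals.

It follows that

$$
C_2=\frac{t^2\kappa}{64\pi^2},\qquad \kappa=\kappa_-+\kappa_2,\qquad \kappa_-=16\pi^2f_-(1,1),\quad \kappa_2=16\pi^2f_2^{(0)}. \tag{16}
$$

The term $\Phi_0$ does not contribute. Its momentum integrals factorize, so its variation is a finite constant times $\int_\epsilon^\infty d\omega\,\omega^{d-3}$. This has no pole at $d=3$.

The same argument disposes of Cooperons. They do not couple linearly to $\phi$, so they enter only as $\xi$ lines. Two kinds of graphs with such lines survive the replica limit: the static graph (ii), and the quartic vertex with one Cooperon contraction and one $\phi$ contraction. In both, all diffusion propagators carry the same pair $(z,y)$ and the momentum integrals factorize. They produce no pole.

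We thus need only the parts of the bracket in Eq. (14) that contain $\theta_2$ or $\theta_-$:

| Range of $y$ | Factor varied | Bracket |
|---|---|---|
| $(0,\omega_2)$ | $\mathcal D_1$ | $\theta_2-\theta_-$ |
| $(0,\omega_2)$ | $\mathcal D_2$ | $2\theta_2$ |
| $(0,\omega_2)$ | $\mathcal D_3$ or $\mathcal D_3(y+\omega_1)$ | $\theta_2$ |
| $(\omega_2,\omega_1)$ | $\mathcal D_1$ or $\mathcal D_1(y-\omega_2)$ | $\theta_--\theta_2$ |
| $(\omega_2,\omega_1)$ | $\mathcal D_3$ | $-2\theta_2$ |
| $(0,\omega_1)$ | $\mathcal D_1$ | $0$ |
| $(0,\omega_1)$ | $\mathcal D_3$ or $\mathcal D_3(y+\omega_2)$ | $-\theta_2$ |

In addition, the variation of $U_2$ contributes to $\theta_2$.

### 4.2 Evaluation of the residues

Let $\langle\!\langle\cdots\rangle\!\rangle=16\pi^2\int_{p_1,p_2}(\cdots)$. The real-space propagator $e^{-m|{\bf x}|}/4\pi|{\bf x}|$ gives the standard integrals

$$
4\pi\int_p\frac1{p^2+m^2}=-m,\qquad \Big\langle\!\!\Big\langle\prod_{i=1}^3\frac1{p_i^2+m_i^2}\Big\rangle\!\!\Big\rangle={\rm const}-\ln(m_1+m_2+m_3). \tag{17}
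$$

The divergent constant cancels in every expression below. Higher powers of propagators follow by differentiating with respect to $m_i^2$. In particular, at unit frequency $4\pi\int_pU\mathcal D^k$ equals $-\alpha\gamma$, $1-\alpha$, and $r/2$ for $k=1,2,3$.

#### 4.2.1 Equal frequencies

At $\omega_1=\omega_2=1$, the table gives

$$
\kappa_-=\big\langle\!\big\langle\,2\overline U_1\overline U_2\,(\mathcal D_1^2\mathcal D_2^2+2\mathcal D_1^3\mathcal D_2)-4(\overline U_1\overline U_2-cU_1U_2)\,\mathcal D_1^2\mathcal D_3(\mathcal D_1+\mathcal D_2)\big\rangle\!\big\rangle .
$$

The first part factorizes. For the second, put channel $i$ on line 1 and channel $j$ on line 2, and define

$$
\lambda_{ij}=\ln\frac{1+\alpha_j+\sqrt2}{\alpha_i+\alpha_j+\sqrt2}.
$$

By Eqs. (7) and (17), the term with $\mathcal D_1^2\mathcal D_2\mathcal D_3$ equals $\gamma_j\lambda_{ij}$. In the term with $\mathcal D_1^3\mathcal D_3$ we use $U\mathcal D^3=(P-\mathcal D)/\gamma_i-\mathcal D^2$ on line 1, and $U=\gamma_j+\gamma_j^2P$ on line 2. The two terms add up to

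$$
K_{ij}=\gamma_j\Big(1+\frac{\gamma_j}{\gamma_i}\Big)\lambda_{ij}-\frac{\gamma_jr_i}{\sqrt2}-\frac{\gamma_j^2}{2(1+\alpha_j+\sqrt2)}, \tag{18}
$$

which is regular at $\gamma_i=0$. Hence

$$
\kappa_-=2a^2-2\,\overline r\;\overline{\alpha\gamma}-4\sum_{i,j}w_iw_jK_{ij}+4cK_{tt}. \tag{19}
$$

#### 4.2.2 One vanishing frequency

Now $\omega_1=\omega_3=1$, $\mathcal D_2=1/p_2^2$, and $U=\gamma$ on line 2. Terms in which the $p_2$ integral factorizes are scaleless and vanish.

For the others we extract the even powers of $m_2$ from Eq. (17). With $s=m_1+m_3$, the integrals containing $\mathcal D_2$, $\mathcal D_2^2$, and $\mathcal D_2^3$ are

$$
{\rm const}-\ln s,\qquad -\frac1{2s^2},\qquad \frac1{4s^4}.
$$

In $\Phi_A$, the variation of $\overline U_2$ is multiplied by $\omega_2$ and drops out. The remainder contributes $2\,\overline\gamma\,\overline A$ to $\kappa_2$, where in each channel

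$$
A=\big\langle\!\big\langle U(p_1,1)\big[2\mathcal D_3(\mathcal D_1^3+\mathcal D_1^2\mathcal D_2+2\mathcal D_1\mathcal D_2^2+2\mathcal D_2^3)+\mathcal D_3^2(\mathcal D_1^2+2\mathcal D_1\mathcal D_2+\mathcal D_2^2)\big]\big\rangle\!\big\rangle .
$$

With $b=1-\alpha=2r/(1+r)$, the seven terms are, in order,

$$
-r,\quad 2\ln(1+r),\quad -2r,\quad r^2,\quad b/2,\quad b,\quad -br/2 .
$$

Their sum is

$$
A_j=2\ln(1+r_j)-\frac{r_j^2(3-r_j)}{1+r_j}. \tag{20}
$$

The four terms of $\Phi_B$ and the $\Gamma^2$ term involve only the triplet channel. We use Eq. (7) and the symmetry between lines 1 and 3. Their contributions to $\kappa_2$ are $4c\gamma_t^2$ times $\langle\!\langle\cdots\rangle\!\rangle$ of, respectively,

$$
\begin{aligned}
&-P_1\mathcal D_2\mathcal D_3(\mathcal D_1+2\mathcal D_2+\mathcal D_3),\\
&-P_1\mathcal D_1\mathcal D_3(\mathcal D_1+\mathcal D_3)+\mathcal D_2^2(P_1-\mathcal D_1)\mathcal D_3,\\
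&-P_1\mathcal D_1^2\mathcal D_3+\mathcal D_2^2(P_1-\mathcal D_1)\mathcal D_3,\\
&+\gamma_tP_1P_3\mathcal D_3\mathcal D_2(\mathcal D_2+\mathcal D_3),\\
&-\gamma_tP_1P_3\mathcal D_3(\mathcal D_1\mathcal D_3+2\mathcal D_2^2+\mathcal D_2\mathcal D_3)+\mathcal D_2^2(P_1-\mathcal D_1)(P_3-\mathcal D_3).
\end{aligned}
$$

The terms with a factor $P_1-\mathcal D_1$ come from varying $U_2$. The five expressions add up to

$$
-\mathcal D_2^2\mathcal D_3(P_1+\mathcal D_1)-\mathcal D_2P_1\mathcal D_3(\mathcal D_1+\mathcal D_3)-2P_1\mathcal D_1^2\mathcal D_3-P_1\mathcal D_1P_3\mathcal D_3 .
$$

With $s=1+\alpha_t$, the integral of this sum is

$$
\frac1{2s^2}+\frac18-\frac{\ln(2/s)}{\gamma_t}-\frac1{2s}+\frac1{s^2}-\frac1{s^2}=\frac{r_t^2}8-\frac{\ln(1+r_t)}{\gamma_t}. \tag{21}
$$

### 4.3 The cusp and its amplitude

We insert Eqs. (8) and (16) into Eq. (4) and continue to real energies. This gives

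$$
\boxed{\;\frac{N(E)+N(-E)}{2N(0)}=1+a\,x+\frac{\pi}{16}\,\kappa\,x^2+\dots,\qquad x=\frac{|E|^{1/2}}{2\sqrt2\,\pi^2\nu D^{3/2}}\;} \tag{22}
$$

The remainder is of order $|E|^{3/2}$, up to logarithms. The first amplitude is $a=\overline{1-\alpha}$. The second, from Eqs. (19)–(21), is

$$
\boxed{\;\kappa=2a^2-2\,\overline r\;\overline{\alpha\gamma}+2\,\overline\gamma\,\overline A-4\sum_{i,j}w_iw_jK_{ij}+4c\Big[K_{tt}-\gamma_t\ln(1+r_t)+\frac{\gamma_t^2r_t^2}8\Big]\;} \tag{23}
$$

The symbols are defined in Eqs. (2), (18) and (20). We note three special cases.

*Coulomb interaction, singlet only.* For $n=1$ and $\alpha_s=0$ we have

$$
a=1,\qquad A_s=2\ln2-1,\qquad K_{ss}=2\ln\Big(1+\frac1{\sqrt2}\Big)-\sqrt2+\frac12 .
$$

The series becomes $1+x+Rx^2$, with

$$
R=\frac\pi8\Big[2\sqrt2-1-4\ln\frac{1+\sqrt2}2\Big]\approx0.4224. \tag{24}
$$

Once the square-root amplitude is known, the cusp has no free parameter.

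*Weak interactions.* To leading order, $a=\overline\gamma/2$, $r_j=\gamma_j/4$, $A_j=\gamma_j/2$, and $K_{ij}=(4-3\sqrt2)\gamma_i\gamma_j/8$. Thus

$$
\kappa=\Big(\frac3{\sqrt2}-1\Big)\big(\overline\gamma^{\,2}-c\gamma_t^2\big)+O(\gamma^3). \tag{25}
$$

*Cancellation of the square root.* For Coulomb interactions and $n=2$, the amplitude $a$ vanishes at the Wilson ratio $\alpha_t^2=16/9$. There Eq. (23) gives $\kappa\approx-1.30$. The cusp is then the leading singularity, and the even part of $N$ has a maximum at the Fermi level.

### 4.4 Checks and comparison with earlier results

For constant $U$, the uncrossed ($g^2$) part of Eq. (10) factorizes and cancels contribution (i) for every $h$. At second order in the interaction, $\kappa$ must therefore be proportional to the flavor factor of the crossed contraction, $\overline\gamma^{\,2}-c\gamma_t^2$. Equation (25) has this property, although its two terms arise from different sets of integrals.

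A second check holds at all interaction strengths. In $d=2$, the $1/p_2^4$ part of the two-loop integrand must renormalize the corresponding part of the one-loop integrand, $\overline\gamma/p^4$ in Eq. (8). If we keep the factorized terms, the coefficient of $1/p_2^4$ in $f_2$ is

$$
4\int_p\big[\overline\gamma\,\overline U(4p^2\mathcal D^3-\mathcal D^2)-c\gamma_t^2\mathcal D^2\big].
$$

Together with $\Phi_0$, it shifts $\overline\gamma$ by

$$
l\,\big[\overline\gamma\;\overline{\ln\alpha^2}+4\,\overline\gamma\,\overline v-\gamma_s-c\gamma_t^2\big],\qquad v=1+\frac{\alpha^2}{\gamma}\ln\alpha^2,\qquad l=\frac t{4\pi}\int\frac{d\omega}\omega .
$$

In physical units the one-loop integrand is proportional to $N\,\nu\overline\gamma/\sigma^2$. For $n=2$, the known one-loop RG without Cooperons [4,8] gives

$$
\delta\ln N=l\,\overline{\ln\alpha^2},\qquad \delta\ln\sigma=-2l\,\overline v,\qquad \delta(\nu\overline\gamma)=-\nu l\,(\gamma_s+3\gamma_t^2).
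$$

These produce precisely the same shift.

Finally, exponentiating the one-loop term in imaginary time [6] gives $G(\tau)\propto\tau^{-1}\exp({\rm const}\times\tau^{-1/2})$. This corresponds to $\kappa=2a^2$, the first term of Eq. (23). It would replace Eq. (24) by $\pi/8\approx0.3927$. For a weak Hubbard interaction ($n=2$, $\gamma_t=-\gamma_s$) it would give $\kappa=+\gamma_s^2/2$, whereas Eq. (25) gives $\kappa\approx-2.24\,\gamma_s^2$. In three dimensions, exponentiation can thus miss even the sign of the cusp.

## 5 Discussion

Equations (22) and (23) extend the FP description of the density of states from the leading exponent to the first two singular terms and their exact amplitudes. By Eq. (3), the next term involves one-loop graphs with vertices of weight 4. It therefore requires parameters beyond those of the sigma model.

The expansion requires low energy, but not weak disorder. For weak disorder, with mean free path $\ell$ and mean free time $\tau$, one has $x\sim(|E|\tau)^{1/2}/(k_F\ell)^2$. The first omitted term is of order $x|E|\tau$, so the cusp exceeds it only for $|E|\tau\ll(k_F\ell)^{-4}$. Strongly disordered metals are the natural place to look for the effect.

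The result has three limitations:

- It refers to the bulk density of states. Tunneling at a surface requires a separate boundary calculation.
- In a time-reversal invariant metal, a repulsive Cooper amplitude approaches zero only logarithmically. It adds terms to Eq. (22), beginning with the known one of order $|E|^{1/2}/\ln(1/|E|)$ [1], which is larger than the cusp. With magnetic impurities these terms are absent, and Eq. (24) applies directly.
- Rare-region effects such as local moments [13] lie outside the effective field theory, here as in Refs. [2,3].

The counting of Sec. 2.2 also shows that the same measurable parameters fix the coefficients of $|\omega|$ in the real part of the conductivity and of $q^2\ln q$ in the spin susceptibility. We have not calculated these two amplitudes. The first is known for noninteracting electrons [9], and its extension to interacting electrons remains open.

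## References

[1] B. L. Altshuler and A. G. Aronov, Solid State Commun. **30**, 115 (1979); and in *Electron-Electron Interactions in Disordered Systems*, edited by A. L. Efros and M. Pollak (North-Holland, 1985).

[2] D. Belitz and T. R. Kirkpatrick, Phys. Rev. B **56**, 6513 (1997).

[3] D. Belitz and T. R. Kirkpatrick, *The disordered Fermi-liquid fixed point and its instabilities*, arXiv:cond-mat/9907383.

[4] A. M. Finkel'stein, Sov. Phys. JETP **57**, 97 (1983); and in *Soviet Scientific Reviews*, Vol. 14, edited by I. M. Khalatnikov (Harwood, 1990).

[5] D. Belitz and T. R. Kirkpatrick, Rev. Mod. Phys. **66**, 261 (1994).

[6] L. S. Levitov and A. V. Shytov, JETP Lett. **66**, 214 (1997); A. Kamenev and A. Andreev, Phys. Rev. B **60**, 2218 (1999).

[7] T. R. Kirkpatrick and D. Belitz, Phys. Rev. B **41**, 11082 (1990); M. A. Baranov, A. M. M. Pruisken, and B. Škorić, Phys. Rev. B **60**, 16821 (1999).

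[8] I. S. Burmistrov, *Two-loop renormalization of the Finkel'stein theory: The specific heat*, arXiv:1508.02006.

[9] P. M. Ostrovsky, T. Nakayama, K. A. Muttalib, and P. Wölfle, New J. Phys. **15**, 055010 (2013), arXiv:1212.3218.

[10] A. A. Koulakov, Phys. Rev. B **62**, 6858 (2000); D. S. Antonenko and M. A. Skvortsov, Phys. Rev. B **101**, 064204 (2020).

[11] S. Weinberg, Physica A **96**, 327 (1979).

[12] M. Beneke and V. A. Smirnov, Nucl. Phys. B **522**, 321 (1998).

[13] R. N. Bhatt and D. S. Fisher, Phys. Rev. Lett. **68**, 3072 (1992).
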